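\documentclass{article}
\usepackage{latexsym}
\newtheorem{lemma}{LEMMA}
\newtheorem{nim}{THEOREM}
\newtheorem{cor}{COROLLARY}
\begin{document}
\title{Nim in Disguise, Without Carries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the players of nim may also remove $a_1,\dots,a_n$ tokens
from the $n$ piles in one move. Blass, Fraenkel and Guelman determined
when this changes the Sprague-Grundy function, and when it changes the
losing positions. We give a short proof of both theorems. Their two
algorithms for constructing carries are replaced by a formula for the
pile sizes, which is verified by a telescoping nim-sum.
\end{abstract}

\section{Introduction}

One way of getting a new combinatorial game from an old one is to give
the players more moves. The effect may be drastic, as when Wythoff's game
is made from two-pile nim. It may also happen that the new moves help
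nobody, and the old game has merely been disguised.

A position of nim is a vector $t=(t_1,\dots,t_n)$ of nonnegative integers,
and a move decreases one of its entries. Its Sprague-Grundy value is the
{\it nim-sum\/} $\sigma(t)=t_1\oplus\dots\oplus t_n$, where $\oplus$ is
addition modulo 2 in each binary position. The player to move loses
exactly when $\sigma(t)=0$; see [BCG1982]. Fix a vector
$a=(a_1,\dots,a_n)$ with at least two positive entries, and allow also the
move from $t$ to $t-a$, whenever $t_i\ge a_i$ for all $i$. There are three
possibilities.
\begin{enumerate}
\item The new move never joins two positions with the same nim-sum. Then
the Sprague-Grundy function is unchanged.
\item It joins two such positions, but never two with nim-sum 0. Then the
function changes, but the losing positions do not.
\item It joins two positions with nim-sum 0. Then the losing positions
change.
\end{enumerate}

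Fraenkel and Lorberbom [FrL1991] gave a parity condition which implies the
first possibility, and conjectured the converse. Blass, Fraenkel and
Guelman [BFG1998] proved the conjecture and also characterized the third
possibility. They construct the carries of the $n$ additions
$(t_i-a_i)+a_i$ column by column, using two algorithms. These maintain
three and four invariants respectively, and are validated by induction
with a case analysis in each column.

A modular form of the third possibility arises in cryptanalysis. Lipmaa,
Wall\'en and Dumas [LWD2004] settled it for three numbers by means of
matrix products indexed by the binary columns. Sutormin and Kolomeec
[SuK2023] treated more numbers, and gave recurrences on the word length.
None of these results is used below.

Our proof needs neither carries nor an induction over the columns. The
idea is to let each pile end where the next one begins. In a block of
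piles arranged in this way, the changes of the nim-sum telescope, and only
the two ends of the block remain. If the $a_i$ in the block have an odd
sum, the ends can be chosen to be binary complements. The block then
reverses {\sl every\/} bit of the nim-sum, so two such blocks cancel.

Two ingredients come from the earlier work. The parity obstruction is that
of [FrL1991]. The device of correcting a column of the nim-sum in a pile
whose bit is unchanged by the move is from [BFG1998], where it appears in
terms of carries. There the algorithms must keep such a pile available in
every column; here a block of length two does so automatically.

We state the theorems of [BFG1998] in \S 2 and prove them in \S 3.

\section{The Main Results}

Throughout, $n\ge 2$, and $a=(a_1,\dots,a_n)$ is a vector of nonnegative
integers, at least two of them positive. Bit $j$ of an integer is the
coefficient of $2^j$ in its binary expansion. The following terms are
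those of [BFG1998].\medskip

\textbf{Definition 1.}\quad Let $2^k$ be the highest power of 2 dividing
all the $a_i$. The multiset $S=\{a_1,\dots,a_n\}$ is {\it balanced\/} if
bit $k$ of $\sigma(a)$ is 0, {\it smooth\/} if bits $k$ and $k+1$ of
$\sigma(a)$ are both 0, and {\it even\/} if $\sigma(a)=0$.\medskip

Thus even implies smooth, and smooth implies balanced.

\begin{nim}$\!${\bf .}
The equation
\begin{equation}\label{same}
\sigma(t)=\sigma(t-a)
\end{equation}
is solvable in integers $t_i\ge a_i$ if and only if $S$ is balanced.
\end{nim}

\begin{nim}$\!${\bf .}
The equations
\begin{equation}\label{zero}
\sigma(t)=\sigma(t-a)=0
\end{equation}
are solvable in integers $t_i\ge a_i$ if and only if one of the following
holds.
\begin{enumerate}
\item $n$ is odd and $S$ is balanced.
\item $n$ is even, and at least one of these is true: $S$ is balanced and
bit $k$ of some $a_i$ is $0$; $S$ is smooth and $n\ge 4$; $S$ is even.
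\end{enumerate}
\end{nim}

\begin{cor}$\!${\bf .}
For $n=2$, the equations {\rm (\ref{zero})} are solvable exactly when $S$
is even, that is, when $a_1=a_2$.
\end{cor}

\section{Proofs}

{\bf Notation.} A {\it solution\/} for $a$ is a pair $(t,d)$ of vectors of
nonnegative integers with $t-d=a$ and $\sigma(t)=\sigma(d)$. It is a
{\it zero solution\/} if this common nim-sum is 0. These correspond to
(\ref{same}) and (\ref{zero}). Since $\sigma(x)$ has the parity of
$x_1+\dots+x_n$,
\begin{equation}\label{parity}
\mbox{if $a$ has a solution, then $a_1+\dots+a_n$ is even.}
\end{equation}

We may assume that $k=0$. Indeed, multiplication by $2^k$ turns a solution
for $a/2^k$ into one for $a$, and deleting the last $k$ bits of all the
entries turns a solution for $a$ into one for $a/2^k$. Both operations
preserve zero solutions, and the conditions in the theorems are the same
for $a$ and $a/2^k$. So from now on {\sl some $a_i$ is odd, and $S$ is
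balanced exactly when $a_1+\dots+a_n$ is even}.

\begin{lemma}$\!${\bf .}
Let the block $a_p,\dots,a_q$ have odd sum $s$, and let $M=2^N-1\ge s$.
For $p\le i\le q$ put
\[
d_i=\frac{M-s}{2}+\sum_{p\le h<i}a_h,\qquad t_i=d_i+a_i.
\]
These are integers between $0$ and $M$, and
\begin{equation}\label{block}
(d_p\oplus t_p)\oplus\dots\oplus(d_q\oplus t_q)=M.
\end{equation}
\end{lemma}
\textbf{Proof.} The numbers run from $d_p=(M-s)/2$ up to $t_q=(M+s)/2$,
which gives the first assertion. Since $t_i=d_{i+1}$ for $p\le i<q$, the
left side of (\ref{block}) telescopes to $d_p\oplus t_q$. Now $t_q=M-d_p$,
and subtraction from $M=2^N-1$ complements each of the last $N$ bits.
Hence $d_p\oplus t_q=M$.\quad$\Box$\medskip

\textbf{Proof of Theorem~1.} Necessity is (\ref{parity}). If $S$ is
balanced, number the piles so that $a_1$ is odd. Then $a_2+\dots+a_n$ is
odd too. Apply Lemma~1 to the blocks $a_1$ and $a_2,\dots,a_n$, with the
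same large $M$. We get $t-d=a$ and
$\sigma(d)\oplus\sigma(t)=M\oplus M=0$.\quad$\Box$\medskip

{\bf Example:} Let $a=(3,8,5)$ and $M=15$. The block $3$ runs from 6 to 9,
and the block $8,5$ runs from 1 through 9 to 14. So $d=(6,1,9)$ and
$t=(9,9,14)$, both with nim-sum 14.\bigskip

\textbf{Proof of Theorem~2.} Solvability implies that $S$ is balanced, by
(\ref{parity}), and so does each of the listed conditions. We therefore
assume that $a_1+\dots+a_n$ is even.\medskip

{\sc Case I.} Some $a_i$ is even. (This is always so when $n$ is odd.)
The theorem asserts that a zero solution exists.

Number the piles so that $a_1$ is odd and $a_2$ is even. The blocks
$a_1,a_2$ and $a_3,\dots,a_n$ both have odd sums. Applying Lemma~1 to them
with the same $M=2^N-1$, we again get a solution $(t,d)$. Its common
nim-sum $R$ is less than $2^N$, and
\[
(d_1\oplus t_1)\oplus(d_2\oplus t_2)=M.
\]
So for each $j<N$ there is an $i\in\{1,2\}$ such that $d_i$ and $t_i$
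agree in bit $j$. Reversing this bit in both numbers changes them by the
same amount $\pm2^j$. It thus preserves $t-d=a$, and it reverses bit $j$
of both nim-sums. Doing this for every 1-bit of $R$ gives a zero
solution.\medskip

{\sc Case II.} All the $a_i$ are odd, so $n$ is even. If $n=2$, nim-sum 0
means that the two piles are equal. A zero solution then forces $a_1=a_2$,
and if $a_1=a_2$, then $(a,0)$ is one. This is the assertion for $n=2$.

Let $n\ge4$. Since even implies smooth, we must show that a zero solution
exists if and only if $S$ is smooth. Write $a_i=2b_i+1$. Then $S$ is
smooth exactly when $b_1+\dots+b_n$ is even. If $t-d=a$, then $t_i$ and
$d_i$ have opposite parities, so we look for them in the form
\[
d_i=2d_i'+e_i,\qquad t_i=2t_i'+(1-e_i),\qquad e_i\in\{0,1\}.
\]
The equation $t-d=a$ becomes $t'-d'=b+e$. As $n$ is even, the equations
$\sigma(t)=\sigma(d)=0$ say that $e$ has an even sum and
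$\sigma(t')=\sigma(d')=0$. Hence {\sl $a$ has a zero solution if and only
if $b+e$ has one for some $e\in\{0,1\}^n$ with even sum}.

If there is such an $e$, then $b+e$ has an even sum by (\ref{parity}).
Therefore so does $b$, and $S$ is smooth. Conversely, suppose that $b$ has
an even sum. Take $e=0$ if $b$ has entries of both parities, and
$e=(1,1,0,\dots,0)$ otherwise. Then $b+e$ has an even sum and, since
$n\ge4$, entries of both parities. It has a zero solution by
Case~I.\quad$\Box$\medskip

In the example above, the blocks $3,8$ and $5$ give $d=(2,5,5)$ and
$t=(5,13,10)$, with $R=2$. The numbers $d_2=5$ and $t_2=13$ agree in
bit~1. Reversing it gives $d=(2,7,5)$ and $t=(5,15,10)$, both with
nim-sum~0.\bigskip

{\bf Proof of Corollary 1.} The argument for $n=2$ in Case~II does not use
the parities of $a_1$ and $a_2$, so it applies to every
$a$.\quad$\Box$\bigskip

\begin{center}
{\bf References}
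\end{center}

1. [BCG1982] E.R. Berlekamp, J.H. Conway and R.K. Guy, {\it Winning Ways
for Your Mathematical Plays}, Academic Press, London, 1982.

2. [BFG1998] U. Blass, A.S. Fraenkel and R. Guelman, How far can Nim in
disguise be stretched?, {\it J. Combin. Theory\/} (Ser.~A) {\bf 84} (1998)
145--156; arXiv:math/9809079.

3. [FrL1991] A.S. Fraenkel and M. Lorberbom, Nimhoff games, {\it J.
Combin. Theory\/} (Ser.~A) {\bf 58} (1991) 1--25.

4. [LWD2004] H. Lipmaa, J. Wall\'en and P. Dumas, On the additive
differential probability of exclusive-or, in: {\it Fast Software
Encryption 2004}, Lecture Notes in Comput. Sci. {\bf 3017}, Springer,
2004, pp. 317--331.

5. [SuK2023] I.A. Sutormin and N.A. Kolomeec, On additive differential
probabilities of a composition of bitwise XORs, {\it Prikl. Diskr. Mat.}
{\bf 60} (2023) 59--75.
\end{document}
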